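\documentclass[aps,prl,reprint]{revtex4-2}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Exactly Chiral Atomic Spinwave Lattices at the Limit of Dissipative Coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Atoms flying between laser beams have been used to build a dissipative Su-Schrieffer-Heeger (SSH) chain, with approximate chiral symmetry and a gap of $8\%$ of the background loss. By solving the ballistic transport of atomic coherence, we show theoretically that both limitations can be removed without wall coating. An array of identical beams is chiral symmetric if and only if its line-of-sight graph is bipartite, and its spectrum then obeys a universal bound. A cell with two staggered rows of grooves gives the SSH model exactly, for any chain length, control power and detuning, and approaches this bound arbitrarily closely. For light sheets of aspect ratio ten, the calculated gap exceeds $81\%$ of the background. The couplings generate no on-site shift at any frequency, so the edge modes survive geometric disorder. The construction extends to dissipative Chern bands in two dimensions.
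\end{abstract}

\maketitle

\textit{Introduction --} The edge modes of a topological lattice owe their robustness to a bulk gap and, in one dimension, to a protecting symmetry~\cite{Hasan}. In the Su-Schrieffer-Heeger (SSH) chain~\cite{SSH}, chiral symmetry pins them to the center of the gap. The quality of a realization is therefore set by the size of the gap and the accuracy of the symmetry.

The same holds for topological dissipation, where the bands consist of damping rates. It has been studied in time-multiplexed resonators~\cite{Leefmans,Parto}, thermal networks~\cite{Hu}, waveguides~\cite{Lin} and circuits~\cite{Nair,Dey}. A recurring obstacle is that a link made from a lossy auxiliary mode also adds loss to the sites it joins. Boundaries and disorder then break chiral symmetry unless each site is compensated~\cite{Lin,Dey}. Very recently, Dey \textit{et al.} canceled this self-energy at one operating frequency, using auxiliary sites with opposite relative gain and loss~\cite{Dey}.

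Atomic vapors are attractive here because moving atoms couple distant optical channels~\cite{Peng} and can correlate them at the quantum level~\cite{Cao,Lu}. Hao \textit{et al.}~\cite{Hao} realized a dissipative SSH chain of spinwaves, written by electromagnetically induced transparency (EIT) in an uncoated cell. Its couplings were $5$ and $11$~kHz against a background of $143$~kHz, so the relative gap was $0.084$. Longer-range couplings broke chiral symmetry, and reached one third of the strong bond in the ten-site array. Such couplings remain a source of error in a recent proposal for this platform~\cite{Zhang}. Reference~\cite{Hao} left strong, short-range coupling as an open goal and suggested coated cells as a route.

Here we show that an uncoated cell of suitable shape reaches this goal. We determine which arrays of identical channels are chiral symmetric and bound their coupling strength. We then give a cell that realizes the SSH model exactly and saturates the bound, and extend the design to Chern bands. The lattices are passive and free of self-energy at all frequencies. Our results are analytical and have not been tested experimentally. Derivations are given in the Supplemental Material (SM).

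\textit{Spinwave response of flying atoms --} Consider a long vacuum cell of arbitrary cross section. The channels are disjoint, open, convex regions of this cross section, and are copies of one beam under rigid motions. Channel $j$ carries a control field, with pumping rate $\Gamma_j(\mathbf r)=|\Omega_c|^2/\gamma_{23}>0$, and a weak probe $\Omega_p=\epsilon_j\Omega_c$. As in Ref.~\cite{Hao}, we take $\Lambda$ atoms with $\rho_{22}=1$ and an optically thin medium. We do not introduce transit or coupling rates by hand. Instead we follow the coherence $\sigma=-\rho_{12}$ of atoms with transverse velocity $\mathbf u$:
\begin{equation}
(\mathbf u\cdot\nabla+\gamma_0+i\delta_B+\Gamma)\,\sigma=\sum_j\Gamma_j\epsilon_j .
\label{kin}
\end{equation}
Here $\Gamma=\sum_j\Gamma_j$, $\delta_B$ is the two-photon detuning, $\gamma_0$ is the intrinsic dephasing, and $\sigma=0$ for atoms leaving a wall. Kinetic descriptions of EIT are well established~\cite{Firstenberg}, and ballistic transfer between two beams has been observed~\cite{Jenkins}. Below, ``on resonance'' means $\delta_B=\gamma_0=0$.

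The spinwave read out in channel $j$ is $S_j=\int\langle\Gamma_j\sigma\rangle d^2r$, where $\langle\cdot\rangle$ is the Maxwell average. Solving Eq.~(\ref{kin}) gives (SM, Sec.~I)
\begin{equation}
\mathbf S=(gI+K)\boldsymbol\epsilon,\qquad
\partial_z\boldsymbol\epsilon=-\frac{\alpha}{Q}(\ell I-K)\boldsymbol\epsilon .
\label{resp}
\end{equation}
Here $\alpha$ is the bare absorption coefficient and $Q=\int\Gamma_jd^2r=g+\ell$. The number $g$ is the EIT signal of an isolated channel, and $\ell$ is its residual loss. The coupling matrix $K$ is symmetric with zero diagonal. On resonance it is real, so $iK$ is a purely dissipative Hamiltonian. Its eigenvalues $\lambda$ give the probe dissipation rates $\alpha(\ell-\lambda)/Q$.

The eigen-EIT spectroscopy of Ref.~\cite{Hao} records the fractional change of the spinwave caused by the couplings, which is exactly $\lambda/g$. That work converts it to a rate $\gamma_\sigma$ relative to a background $\gamma$, with $\gamma_\sigma/\gamma=\lambda/(g+\lambda)$. The two measures agree for weak coupling. For strong coupling this conversion would only enlarge the central gap, so we quote $\lambda/g$.

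Two properties hold at any control power and detuning.

(i) The diagonal term $g$ does not depend on the walls or on the other channels. An atom that leaves a convex beam cannot return without striking a wall, so a link has no self-energy.

(ii) $K_{jk}=0$ unless channels $j$ and $k$ see each other, meaning that a straight segment inside the cell joins them. If they do, $K_{jk}>0$ on resonance.

\textit{Chiral symmetry and the limit of coupling --} Join two channels by an edge when they see each other. If this graph is bipartite, the operator equal to $\pm1$ on the two sublattices anticommutes with $K$ at every detuning. If it is not, it contains a cycle of odd length $n$. On resonance $K$ has no negative entries, so $\mathrm{tr}\,K^n>0$ and the spectrum is not symmetric about zero. Hence \emph{the array is chiral symmetric if and only if its line-of-sight graph is bipartite}.

In a convex cell every pair of channels is in view. No arrangement of three or more such beams is then exactly chiral at any finite power. The violation is large for weak pumping, where
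\begin{equation}
(gI+K)_{jk}=\frac{\langle 1/u\rangle}{2\pi}\iint
\frac{\Gamma_j(\mathbf r)\Gamma_k(\mathbf r')}{|\mathbf r-\mathbf r'|}\,d^2r\,d^2r' ,
\label{coul}
\end{equation}
with the integral running over mutually visible points. Uniform disks of radius $r_0$ at distance $d\gg r_0$ have $K_{jk}/g\simeq3\pi r_0/(16d)$, in line with the $1/d$ law measured in Ref.~\cite{Hao}.

Chiral symmetry also limits the coupling. A bipartite graph has no triangle, so no wall-to-wall flight crosses three channels. Let $P=1-e^{-\int\Gamma_jdt}$ be the pumping probability on one crossing, and let $d\mu$ be the flux of flights. On resonance, every chiral array obeys (SM, Sec.~II)
\begin{equation}
|\lambda|\le\kappa\equiv\frac12\int P^2d\mu\le\min\Big(g,\frac{\ell}{2}\Big).
\label{bound}
\end{equation}
The number $\kappa$ is a property of a single beam. No dissipative gap $\Delta$ can exceed $2\kappa$, and so $\Delta\le2g$ and $\Delta\le\ell$.

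\begin{figure}
\centering
\setlength{\unitlength}{1mm}
\begin{picture}(78,28)(-1,0)
\multiput(0,12)(20,0){3}{\dashbox{0.8}(20,4){}}
\multiput(16,8)(20,0){3}{\dashbox{0.8}(20,4){}}
\put(8,13){$A_1$}\put(28,13){$A_2$}\put(48,13){$A_3$}
\put(24,9){$B_1$}\put(44,9){$B_2$}\put(64,9){$B_3$}
\put(30,24){\vector(1,0){10}}\put(30,24){\vector(-1,0){10}}
\put(29,25.5){$p$}
\put(16,5){\line(1,0){4}}\put(21,4){$b$}
\put(61,13){$h$}
\linethickness{0.5mm}
\put(0,22){\line(1,0){60}}\put(16,2){\line(1,0){60}}
\multiput(0,12)(20,0){4}{\line(0,1){10}}
\multiput(16,2)(20,0){4}{\line(0,1){10}}
\put(0,12){\line(1,0){16}}\put(60,12){\line(1,0){16}}
\end{picture}
\caption{Cross section of the grooved cell. Thick lines are uncoated walls. Dashed boxes are light sheets propagating normal to the page. Opposite grooves communicate through windows of alternating widths $b$ and $p-b$.}
\label{fig}
\end{figure}

\textit{Exact SSH chain in a grooved cell --} The cell in Fig.~\ref{fig} has two rows of grooves of pitch $p$, which face each other across the plane $y=0$. Groove $A_n$ occupies $np<x<(n+1)p$ above the plane. Groove $B_n$ lies below it, shifted by $p-b$. Each groove holds one channel.

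A straight line crosses the plane at most once. On each side it is confined to one groove, so it can join only two grooves whose openings overlap. By (i) and (ii), the diagonal in Eq.~(\ref{resp}) is uniform and
\begin{equation}
K=\sum_n\big(v_n|A_n\rangle\langle B_n|+w_n|B_n\rangle\langle A_{n+1}|\big)+\text{transpose}.
\label{ssh}
\end{equation}
This is the SSH model with no further terms. The argument involves no expansion in the coupling and no Markov approximation. It holds for any detuning and with Doppler broadening.

Displacing the partitions, or the beams within their grooves, changes only $v_n$ and $w_n$, provided the partitions of the two rows still alternate. Suppose that on resonance $v_n\le\bar v<\bar w\le w_n$. A chain of $2N$ channels then has two edge modes, and (SM, Sec.~IV)
\begin{equation}
|\lambda_{\rm edge}|\le\bar v\,(\bar v/\bar w)^{N-1},\qquad
|\lambda_{\rm bulk}|\ge\bar w-\bar v .
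\label{edge}
\end{equation}
A chain with an odd number of channels has a mode with $\lambda=0$ exactly, at every detuning.

\textit{Optimal dissipative gap --} Now let each channel be a uniform sheet of width $p$, thickness $h$ and pumping rate $\Gamma_0$, lying against the plane. On resonance, $v=\mathcal K(b)$ and $w=\mathcal K(p-b)$, where $\mathcal K$ is strictly increasing at every power (SM, Sec.~III). The Bloch element $v+we^{ik}$ thus winds around the origin precisely when $b<p/2$. The trivial chain is obtained in the same cell by moving the illuminated section by one groove.

For thin sheets, $h/p\to0$ at any fixed $\Gamma_0h$, we find
\begin{equation}
\frac{v}{\kappa}\to\frac bp,\quad
\frac{w}{\kappa}\to1-\frac bp,\quad
\frac{\Delta}{2\kappa}\to1-\frac{2b}{p},
\label{sat}
\end{equation}
where $\Delta=2(w-v)$. The band edge $v+w$ therefore saturates Eq.~(\ref{bound}) at every control power, and the gap does so as $b/p\to0$. Moreover, $\kappa/g\to1$ for weak pumping and $\kappa/\ell\to1/2$ for strong pumping. Over all chiral arrays of the class considered,
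\begin{equation}
\sup\Delta/g=2,\qquad \sup\Delta/\ell=1,
\label{sup}
\end{equation}
and the grooved cell approaches both values.

The first limit is approached only logarithmically, but moderate dimensions already give a large gap. Take $h=0.5$~mm, $p=5$~mm and $b=1$~mm, with thin partitions. The weak-pumping closed forms (SM, Sec.~V) give $v/g<0.123$, $w/g>0.527$ and $\Delta/g>0.81$. This gap is almost ten times that of Ref.~\cite{Hao}, and more than five times the ideal weak-pumping value for its geometry (Table~\ref{tab}). For strong pumping the same cell gives $v/\ell=1/11$ and $w/\ell=4/11$. The gap is then $55\%$ of the total probe loss of an isolated channel.

\begin{table}
\caption{Strong bond, gap and chiral symmetry. The second row uses Eq.~(\ref{coul}) with $r_0=0.75$~mm and spacings of $3$ and $6$~mm. Only the first row is experimental.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{lccc}
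 & $w/g$ & $2(w-v)/g$ & Symmetry\\ \hline
Rates quoted in Ref.~\cite{Hao} & 0.077 & 0.084 & broken\\
Same geometry, ideal & 0.15 & 0.15 & broken\\
Grooves, $p=10h=5b$ & $>0.52$ & $>0.81$ & exact\\
Grooves, limiting value & 1 & 2 & exact
\end{tabular}
\end{ruledtabular}
\end{table}

\textit{Chern bands in two dimensions --} Because links carry no self-energy, they can be assembled freely. Place a closed $p\times2h$ slot on each bond of a square lattice and fill it with two sheets, one for each end of the bond. A site is now an optical mode made of four sheets. The probe-control phase $\theta_{jk}$ in the sheet of site $j$ facing site $k$ is chosen freely; optical phases were used to control dissipative couplings in Ref.~\cite{Lu}. The response is exactly (SM, Sec.~VI)
\begin{equation}
S_j=4g\,\epsilon_j+\sum_{k}t_{jk}\,e^{i(\theta_{kj}-\theta_{jk})}\epsilon_k ,
\label{twod}
\end{equation}
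where $k$ runs over nearest neighbors. A slit between the two sheets sets $t_{jk}$ anywhere in $[0,\mathcal K(p)]$.

Every nearest-neighbor Hermitian hopping model on this lattice thus appears, up to scale, as a dissipation spectrum, with no compensation at edges or corners. The quadrupole lattice of Ref.~\cite{Dey} is one case. Equal $t_{jk}$ with flux $\pi/2$ per plaquette give the Hofstadter model~\cite{Hofstadter}, whose outer bands have unit Chern number in magnitude~\cite{TKNN} and whose gaps are crossed by edge modes~\cite{Hatsugai}. For $p=10h$ and weak pumping, each gap is $0.239$ of the background $4g$. Chern bands have been realized with dissipative couplings in synthetic dimensions~\cite{Leefmans}, and with coherent couplings in thermal atoms~\cite{Wang}. Here they arise in real space from atomic flight.

\textit{Conclusions and outlook --} We have shown that lines of sight decide whether a ballistic spinwave lattice is chiral symmetric, and have found the largest gap such a lattice can have. A grooved, uncoated cell provides the symmetry exactly and the optimal gap asymptotically. The theory applies to first order in the optical depth, with one transverse mode per site. Larger attenuation would require repeated thin passes with mode filtering. In that setting, the separation of edge and bulk rates could be used to study how topology shapes the correlations carried by flying atoms~\cite{Cao,Lu}.

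\begin{thebibliography}{99}
\bibitem{Hasan} M. Z. Hasan and C. L. Kane, Rev. Mod. Phys. \textbf{82}, 3045 (2010).
\bibitem{SSH} W. P. Su, J. R. Schrieffer, and A. J. Heeger, Phys. Rev. Lett. \textbf{42}, 1698 (1979).
\bibitem{Leefmans} C. Leefmans \textit{et al.}, Nat. Phys. \textbf{18}, 442 (2022).
\bibitem{Parto} M. Parto \textit{et al.}, Nat. Commun. \textbf{14}, 1440 (2023).
\bibitem{Hu} H. Hu \textit{et al.}, Adv. Mater. \textbf{34}, 2202257 (2022).
\bibitem{Lin} Z. Lin \textit{et al.}, Phys. Rev. Lett. \textbf{134}, 223802 (2025).
\bibitem{Nair} J. M. P. Nair, M. O. Scully, and G. S. Agarwal, arXiv:2309.05479.
\bibitem{Dey} M. Dey \textit{et al.}, arXiv:2612.43698.
\bibitem{Peng} P. Peng \textit{et al.}, Nat. Phys. \textbf{12}, 1139 (2016).
\bibitem{Cao} W. Cao \textit{et al.}, Phys. Rev. Lett. \textbf{124}, 030401 (2020).
\bibitem{Lu} X. Lu, W. Cao, W. Yi, H. Shen, and Y. Xiao, Phys. Rev. Lett. \textbf{126}, 223603 (2021).
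\bibitem{Hao} D. Hao, L. Wang, X. Lu, X. Cao, S. Jia, Y. Hu, and Y. Xiao, Phys. Rev. Lett. \textbf{130}, 153602 (2023); arXiv:2203.15288.
\bibitem{Zhang} Y. Zhang, J. Li, and Z. Luo, arXiv:2606.10865.
\bibitem{Firstenberg} O. Firstenberg \textit{et al.}, Phys. Rev. A \textbf{77}, 043830 (2008).
\bibitem{Jenkins} R. M. Jenkins, E. E. Mikhailov, and I. Novikova, arXiv:1807.10370.
\bibitem{Hofstadter} D. R. Hofstadter, Phys. Rev. B \textbf{14}, 2239 (1976).
\bibitem{TKNN} D. J. Thouless, M. Kohmoto, M. P. Nightingale, and M. den Nijs, Phys. Rev. Lett. \textbf{49}, 405 (1982).
\bibitem{Hatsugai} Y. Hatsugai, Phys. Rev. Lett. \textbf{71}, 3697 (1993).
\bibitem{Wang} J. Wang \textit{et al.}, arXiv:2509.08411.
\bibitem{Hottel} H. C. Hottel and A. F. Sarofim, \textit{Radiative Transfer} (McGraw-Hill, 1967).
\bibitem{Javan} A. Javan, O. Kocharovskaya, H. Lee, and M. O. Scully, Phys. Rev. A \textbf{66}, 013805 (2002).
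\end{thebibliography}

\clearpage
\onecolumngrid
\setcounter{equation}{0}
\setcounter{secnumdepth}{1}
\renewcommand{\theequation}{S\arabic{equation}}
\begin{center}\textbf{\large Supplemental Material}\end{center}

\section{Theoretical model}

To first order in the probe, with $\rho_{22}=1$, the optical coherence adiabatically follows the ground state:
$\rho_{32}=i(\Omega_p+\Omega_c\rho_{12})/\gamma_{23}$.
Along a trajectory,
$\dot\rho_{12}=-(\gamma_0+i\delta_B)\rho_{12}+i\Omega_c^*\rho_{32}$.
In the steady state these two relations give Eq.~(\ref{kin}). The probe obeys
$\partial_z\Omega_p=-\alpha(\Omega_p-\Omega_c\langle\sigma\rangle)$.
Multiplying by $\Omega_c^*/\gamma_{23}$ and integrating over channel $j$ gives
$Q\,\partial_z\epsilon_j=-\alpha(Q\epsilon_j-S_j)$.

Let $T(\mathbf r,\mathbf u)$ be the time since the atom left a wall. Integrating Eq.~(\ref{kin}) along the trajectory gives $\mathbf S=R\boldsymbol\epsilon$, with
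\begin{equation}
R_{jk}=\Big\langle\int d^2r\int_0^{T}dt\;\Gamma_j(\mathbf r)\,\Gamma_k(\mathbf r-\mathbf ut)\,
\exp\Big[-(\gamma_0+i\delta_B)t-\int_0^t\Gamma(\mathbf r-\mathbf ut')\,dt'\Big]\Big\rangle .
\label{R}
\end{equation}
Reversing each segment shows that $R_{jk}=R_{kj}$.

For $j=k$ both ends of the segment lie in one convex channel, and hence so does the whole segment. Walls and other channels do not enter. The channels are congruent and the velocity distribution is isotropic, so $R_{jj}=g$ for all $j$. This proves (i) and Eq.~(\ref{resp}).

For $j\ne k$ the integrand vanishes unless a segment inside the cell joins the channels. If one does, so do all nearby segments, and on resonance they contribute positively. This proves (ii).

For weak pumping on resonance, the exponential in Eq.~(\ref{R}) tends to one. Put $\mathbf r'=\mathbf r-\mathbf ut$ and let $\vartheta$ be the direction of $\mathbf u$. Then $dt\,d\vartheta=d^2r'/(u|\mathbf r-\mathbf r'|)$, which gives Eq.~(\ref{coul}). The mean of $1/|\mathbf r-\mathbf r'|$ over a disk is $16/(3\pi r_0)$, which gives the ratio quoted for round beams.

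\section{Bound on the dissipative coupling}

Sections II--V are on resonance unless stated otherwise. A flight is an oriented segment from wall to wall, labeled by its velocity and impact parameter $q$. With $f$ the Maxwell distribution, define $d\mu=f(\mathbf u)\,u\,d^2u\,dq$, so that $\int d^2r\,\langle\cdot\rangle=\int d\mu\int dt\,(\cdot)$. This is the measure behind the view factors of radiative transfer~\cite{Hottel}.

On a given flight put $x_j=\int\Gamma_jdt$ and $P_j=1-e^{-x_j}$. Inside channel $j$ we have $\dot\sigma=\Gamma_j(\epsilon_j-\sigma)$. An atom entering with coherence $\sigma_{\rm in}$ therefore has
\begin{equation}
\sigma_{\rm out}-\sigma_{\rm in}=P_j(\epsilon_j-\sigma_{\rm in}),\qquad
\int\Gamma_j\sigma\,dt=(x_j-P_j)\epsilon_j+P_j\sigma_{\rm in}.
\end{equation}
Since $Q=\int x_jd\mu$, it follows that $g=\int(x_j-P_j)\,d\mu$ and $\ell=\int P_j\,d\mu$.

In a chiral array no flight crosses three channels. Thus $\sigma_{\rm in}=P_k\epsilon_k$ if the flight has crossed $k$ before $j$, and $\sigma_{\rm in}=0$ otherwise. The two orientations of a flight have equal weight, so
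\begin{equation}
K_{jk}=\frac12\int P_jP_k\,d\mu\qquad(j\neq k).
\label{Kpair}
\end{equation}
At most two of the $P_j$ are nonzero on each flight. Hence
$\sum_{j\ne k}P_jP_k|\epsilon_j\epsilon_k|\le\sum_jP_j^2|\epsilon_j|^2$,
and integration gives $|\boldsymbol\epsilon^\dagger K\boldsymbol\epsilon|\le\kappa|\boldsymbol\epsilon|^2$. This is the first inequality in Eq.~(\ref{bound}). The second follows from $P^2\le P$ and from
\begin{equation}
x-P-\tfrac12P^2=\int_0^x(1-e^{-x'})^2dx'\ge0 .
\label{ident}
\end{equation}

\section{Couplings in the grooved cell}

\textit{Window formula.} Take the sheets $(0,p)\times(0,h)$ and $(p-b,2p-b)\times(-h,0)$. Consider an atom that crosses their window downward at $x=p-\xi$, with $0<\xi<b$. If a horizontal distance $L$ is available in a sheet before the partition, its pumping probability there is
\begin{equation}
P(L)=1-\exp\big[-\Gamma_0\min(h/|u_y|,\,L/|u_x|)\big].
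\end{equation}
This function is nondecreasing and concave, with $P(0)=0$. The available distances in the two sheets are $(\xi,b-\xi)$ for $u_x<0$ and $(p-\xi,p-b+\xi)$ for $u_x>0$. Equation~(\ref{Kpair}) becomes
\begin{equation}
\mathcal K(b)=\int_0^b\big[\Phi(\xi,b-\xi)+\Phi(p-\xi,p-b+\xi)\big]d\xi,\qquad
\Phi(L_1,L_2)=\int_{u_x,u_y>0}f\,u_y\,P(L_1)P(L_2)\,d^2u .
\label{window}
\end{equation}
Thus $v=\mathcal K(b)$, and $w=\mathcal K(p-b)$ by reflection.

\textit{Phase boundary.} Fix $\mathbf u$ and let
$F(b)=\int_0^b[P(\xi)P(b-\xi)+P(p-\xi)P(p-b+\xi)]\,d\xi$. Then
\begin{equation}
F'(b)=P(p-b)P(p)+\int_0^b\big[P(b-\xi)P'(\xi)-P(p-\xi)P'(p-b+\xi)\big]d\xi .
\end{equation}
Concavity gives $P'(\xi)\ge P'(p-b+\xi)\ge0$. Together with $P(0)=0$ it also gives $P(p-\xi)-P(b-\xi)\le P(p-b)$. Therefore, for $0<b<p$,
\begin{equation}
F'(b)\ge P(p-b)P(p)-P(p-b)\big[P(p)-P(p-b)\big]=P(p-b)^2>0 .
\end{equation}
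So $\mathcal K$ is strictly increasing, and $v<w$ if and only if $b<p/2$.

\textit{Saturation of the bound.} Put $\eta=\Gamma_0h$ and $P_\infty=1-e^{-\eta/|u_y|}$, and define
\begin{equation}
\kappa_\infty=\tfrac12\langle|u_y|P_\infty^2\rangle,\qquad
\ell_\infty=\langle|u_y|P_\infty\rangle,\qquad
g_\infty=\eta-\ell_\infty,\qquad
\phi=\tfrac12\langle|u_x|\rangle .
\end{equation}
Here $\phi$ is the one-way flux through a unit length. We have $P(L)\le P_\infty$, with equality unless $L<h|u_x/u_y|$. Each of the four arguments in Eq.~(\ref{window}) is this small on a $\xi$ interval of length at most $h|u_x/u_y|$. Since $\int_{u_x,u_y>0}f u_x\,d^2u=\phi/2$,
\begin{equation}
b\kappa_\infty-2h\phi\le\mathcal K(b)\le b\kappa_\infty .
\label{Kb}
\end{equation}

Next sort the flights through one sheet by their exit face. Use $P\le P_\infty$ on the long faces and $P\le1$ on the short ones. This gives the first two of the bounds
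\begin{equation}
\kappa\le p\kappa_\infty+h\phi,\qquad
\ell\le p\ell_\infty+2h\phi,\qquad
g\le pg_\infty .
\label{single}
\end{equation}
For the third, Eq.~(\ref{R}) gives $g=\Gamma_0\int\langle1-e^{-\Gamma_0\tau}\rangle d^2r$, where $\tau$ is the time already spent in the sheet. This time is at most its value in an infinite slab, for which the integral per unit length is $g_\infty$.

Equation~(\ref{bound}) applied to long chains gives $v+w\le\kappa$. Combining this with Eqs.~(\ref{Kb}) and (\ref{single}),
\begin{equation}
p\kappa_\infty-4h\phi\le v+w\le\kappa\le p\kappa_\infty+h\phi .
\end{equation}
Equation~(\ref{sat}) follows as $h/p\to0$ at fixed $\eta$ and $b/p$. In the same limit,
$\liminf\kappa/g\ge\kappa_\infty/g_\infty$ and $\liminf\kappa/\ell\ge\kappa_\infty/\ell_\infty$.

As $\eta\to\infty$, $P_\infty\to1$ and $\kappa_\infty/\ell_\infty\to1/2$. For $\eta\to0$, note that the integral in Eq.~(\ref{ident}) is at most $\min(x,x^3/3)$. If $f_0$ is the maximum of the distribution of $u_y$, then
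\begin{equation}
0\le g_\infty-\kappa_\infty\le2f_0\Big(\int_0^\eta\eta\,du+\int_\eta^\infty\frac{\eta^3}{3u^2}\,du\Big)=\frac83f_0\eta^2 .
\end{equation}
By monotone convergence, $\kappa_\infty/\eta^2\to\frac12\langle1/|u_y|\rangle=\infty$. Hence $\kappa_\infty/g_\infty\to1$. Letting $b/p\to0$ last proves Eq.~(\ref{sup}).

\section{Edge modes with disorder}

For $2N$ channels the eigenvalues of $K$ are plus and minus the singular values of the $N\times N$ matrix $D$ defined by
$(D\psi)_n=v_n\psi_n+w_n\psi_{n+1}$, with $\psi_{N+1}=0$.
The off-diagonal part of $D$ has singular values $w_1,\dots,w_{N-1}$ and $0$. Its diagonal part has norm at most $\bar v$. By Weyl's inequality, $N-1$ singular values of $D$ are at least $\bar w-\bar v$.

Now take $\psi_n=\prod_{i<n}(-v_i/w_i)$, which decays from the left end and has $|\psi|\ge1$. Only the last component of $D\psi$ is nonzero, and it equals $v_N\psi_N$. The smallest singular value is therefore at most $\bar v(\bar v/\bar w)^{N-1}$, which proves Eq.~(\ref{edge}). The component of $\psi$ along the other singular vectors is at most $|D\psi|/(\bar w-\bar v)$, so $\psi$ is the edge state up to an exponentially small error. Its partner on sublattice $B$ decays from the right end.

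For an odd number of channels, $K$ maps the larger sublattice into the smaller one. It therefore has a null vector at any detuning.

\section{Closed forms for weak and strong pumping}

For weak pumping, measure lengths in units of $h$, and measure $g$, $\mathcal K$ and $\Phi$ in the corresponding units with $\Gamma_0^2\langle1/u\rangle/2\pi=1$. For a rectangle with sides $a$ and $c$, the double integral in Eq.~(\ref{coul}) is
\begin{equation}
\mathcal I(a,c)=4\int_0^a\!\!\int_0^c\frac{(a-x)(c-y)}{\sqrt{x^2+y^2}}\,dy\,dx
=2a^2c\,\mathrm{arsinh}\frac ca+2ac^2\,\mathrm{arsinh}\frac ac+\frac23\big[a^3+c^3-(a^2+c^2)^{3/2}\big].
\end{equation}
Thus $g=\mathcal I(p,1)$. Two aligned, touching sheets of width $a$ have the coupling $J(a)=\frac12\mathcal I(a,2)-\mathcal I(a,1)$. Setting $p=b$ in Eq.~(\ref{window}) shows that its first term equals $J(b)/2$.

With $s=u_x/u_y$ and $L_1\le L_2$,
\begin{align}
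\Phi(L_1,L_2)&=\int_0^\infty\frac{\min(1,L_1/s)\min(1,L_2/s)}{\sqrt{1+s^2}}\,ds\nonumber\\
&=\mathrm{arsinh}\,L_1+L_1\Big(\mathrm{arsinh}\frac1{L_1}-\mathrm{arsinh}\frac1{L_2}+\sqrt{1+L_2^2}-L_2\Big).
\end{align}
A product of two nonnegative concave functions, one nondecreasing and one nonincreasing, is concave. The second integrand in Eq.~(\ref{window}) is therefore concave in $\xi$, and it is symmetric about $\xi=b/2$. Writing $\Phi_b=\Phi(p-b/2,p-b/2)$, we obtain
\begin{equation}
\frac b2\big[\Phi(p-b,p)+\Phi_b\big]\le\mathcal K(b)-\frac12J(b)\le b\,\Phi_b .
\end{equation}

For $p=10$ the required values are
\begin{gather*}
g=70.573,\qquad J(2)=3.722,\qquad J(8)=32.108,\qquad J(10)=44.131,\\
\Phi(9,9)=3.3919,\qquad\Phi(6,6)=2.9884,\qquad\Phi(2,10)=2.3061 .
\end{gather*}
They give $v=\mathcal K(2)<8.646$ and $w=\mathcal K(8)>37.231$. Hence $\Delta/g>0.81$. For aligned sheets, $\mathcal K(p)/g=J(10)/g=0.625$.

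For strong pumping, $P\to1$ on every flight through a sheet. Then $\mathcal K(b)=b\phi$, and $\ell=2(p+h)\phi$ is the flux through the perimeter. For $p=10h=5b$ this gives $v/\ell=1/11$, $w/\ell=4/11$ and $\Delta/\ell=6/11$.

\section{Two-dimensional lattices}

Choose a lattice constant larger than $p+2h$, so that the slots are disjoint. Sites on the boundary keep all four sheets, with each unpaired sheet alone in its slot.

Each flight stays in one slot, so Eq.~(\ref{R}) applies slot by slot. The sheet of site $j$ facing site $k$ carries the spinwave
$g\,e^{i\theta_{jk}}\epsilon_j+t_{jk}e^{i\theta_{kj}}\epsilon_k$.
To project on the mode of site $j$, multiply by $e^{-i\theta_{jk}}$ and sum over its four sheets. This gives Eq.~(\ref{twod}). A slit in the midplane restricts the $\xi$ integral in Eq.~(\ref{window}) for $b=p$. On resonance it tunes $t_{jk}$ continuously from $0$ to $\mathcal K(p)$, and by (i) it leaves $g$ unchanged.

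For $t_{jk}=\mathcal K(p)$ and flux $\pi/2$, write $\lambda=\mathcal K(p)E$. The determinant of the $4\times4$ Harper matrix gives
\begin{equation}
E^4-8E^2+4=2\cos4k_x+2\cos4k_y .
\end{equation}
The spectrum consists of $E^2\le4-2\sqrt2$ and $4+2\sqrt2\le E^2\le8$. Each of the two gaps has width $4\sin(\pi/8)\,\mathcal K(p)$. Relative to the background $4g$, this is $0.3827\times0.625=0.239$ for $p=10h$ and weak pumping.

For flux $2\pi/n$, the total Chern number $C$ below the $r$th gap satisfies $C\equiv r\pmod n$ with $|C|\le n/2$, up to an overall orientation~\cite{TKNN}. The two gaps here have $n=4$ and $r=1,3$, so $C=\pm1$. Each is crossed by one net edge branch per boundary~\cite{Hatsugai}.

\section{Imperfections and range of validity}

\textit{Doppler broadening.} Longitudinal motion replaces $\gamma_{23}$ in Eq.~(\ref{R}) by $\zeta=\gamma_{23}+ik_Lu_z$, where $k_L$ is the optical wave number. Property (i) and the vanishing of hidden couplings hold for each $u_z$, so Eqs.~(\ref{ssh}) and (\ref{twod}) keep their form. The weak-pumping ratios are also unchanged, because the common factor $\langle\zeta^{-2}\rangle$ cancels.

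At finite pumping, Eq.~(\ref{R}) is bounded and analytic for $\mathrm{Re}\,\zeta\ge\gamma_{23}$. In the usual Lorentzian model of the Doppler profile~\cite{Javan}, with half width $W$, the average therefore replaces $\gamma_{23}$ by $\gamma_{23}+W$, and all results carry over. For a Gaussian profile at finite pumping we have proved the SSH form and the chiral symmetry, but not the inequalities.

\textit{Multilevel atoms.} Equation~(\ref{ssh}) does not rely on the $\Lambda$ model. In linear response, probe $k$ can act on channel $j$ only through atoms that cross both on one flight, whatever their level structure. The diagonal term can now depend on optical pumping by the two neighboring controls. In a periodic grooved cell, however, all sites are related by translations and by half turns about the window centers. If one extra groove at each end is lit by the control alone, every probed site has the same surroundings. The diagonal is then uniform and chiral symmetry remains exact. Immunity to geometric disorder does rely on Eq.~(\ref{kin}).

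\textit{Construction tolerances.} Partitions of finite thickness, and margins between beams and walls, change the quoted numbers but not Eq.~(\ref{ssh}). The same is true of the end windows of the cell. A clearance between the two rows may add longer $A$-$B$ couplings. As long as each beam lies behind the tips of its partitions, the graph stays bipartite and chiral symmetry survives.

\textit{Coherence returning from the walls.} This was the main imperfection reported in Ref.~\cite{Hao}. Suppose that walls re-emit atoms diffusely and thermally, and preserve a fraction $r_w<1$ of the coherence. Work on resonance and set all $\epsilon_j=1$. Let $\sigma_*\le1$ be the largest flux-averaged coherence reaching a wall point when $r_w=0$. The largest coherence $\sigma_w$ leaving a wall obeys $\sigma_w\le r_w(\sigma_*+\sigma_w)$.

The correction $\delta R$ has nonnegative entries and is symmetric under reversal of paths. Its row sums are at most $\sigma_w\int P_jd\mu=\sigma_w\ell$. Hence
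\begin{equation}
\|\delta R\|\le\frac{r_w}{1-r_w}\,\sigma_*\ell ,
\end{equation}
and no eigenvalue moves by more than this, whatever the chain length. For weak pumping, $\sigma_*\ell$ and $g$ are both of second order in $\Gamma_0$, so the relative shift remains of order $r_w$.

\textit{Optical depth.} Equation~(\ref{resp}) gives the mode-projected transmission matrix $I-(\alpha L_z/Q)(\ell I-K)$ of a cell of length $L_z$, to first order in $\alpha L_z$. At higher order the transverse probe profiles change, and the lattice description requires that they be restored between passes. Collisions between atoms and radiation trapping have been neglected throughout.

\end{document}
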